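\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\DeclareMathOperator{\td}{td}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Simple Dynamic Data Structure for Tree-Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Kupec and T\r{u}ma showed that an MSO property of a graph of
tree-depth at most $D$ can be maintained under insertions and deletions of edges
in time independent of the size of the graph. We give a short self-contained proof.

Both updates are done by the same procedure. It takes the decomposition apart from
the top until every remaining subtree has $D$ others with the same neighborhood and
depth, and then puts it together again in the best order. Its running time depends
only on $D$; the formula affects only the initialization.
\end{abstract}

Tree-depth~\cite{nm} measures how many rounds are needed to destroy a graph if in
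each round we delete one vertex from every component. Equivalently, call a rooted
forest on $V(G)$ a \emph{decomposition} of $G$ if one end of every edge of $G$ is an
ancestor of the other. The \emph{tree-depth} $\td(G)$ is the least depth of a
decomposition, where the depth counts the vertices of a longest root-to-leaf path.

Graphs of bounded tree-depth have bounded tree-width, so by Courcelle's
theorem~\cite{courcelle} their properties expressible in MSO${}_2$ (monadic
second-order logic with sets of vertices and of edges) can be tested in linear time.
Gajarsk\'y and Hlin\v{e}n\'y~\cite{gh} showed that for fixed tree-depth, the
dependence on the formula is even elementary.

In the dynamic setting, the graph changes one edge at a time and the answer has to
be kept up to date. Dvo\v{r}\'ak, Kupec and T\r{u}ma~\cite{dkt} achieved this in
constant time per change. They store a compressed decomposition and repair it by
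recursive rerooting, locating each new root by means of an auxiliary MSO formula.
Chen et al.~\cite{chen} removed the logic from the repair and maintain a
decomposition in time $2^{O(D^2)}$, where $D$ bounds the tree-depth. They mark a
small subgraph, called a core, which contains enough representatives of the unmarked
subtrees. They then decompose the core and prove that its decomposition extends to
an optimal decomposition of the whole graph.

We prove the main theorem of~\cite{dkt} in the following form.

\begin{theorem}\label{thm-main}
Let $\phi$ be an MSO${}_2$ sentence and $D$ a positive integer. A graph $G$ with
$\td(G)\le D$ can be stored, together with a decomposition of minimum depth, so that
\begin{itemize}
\item inserting an edge $e$ with $\td(G+e)\le D$ takes time $2^{O(D^3)}$,
\item deleting an edge takes time $2^{O(D^3)}$,
\item deciding whether $G$ satisfies $\phi$, and adding or removing an isolated
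vertex, take time $O(1)$.
\end{itemize}
These bounds hold in the worst case and depend neither on $\phi$ nor on $|G|$. The
initialization takes time $f(\phi,D)+2^{O(D^3)}|G|$ for a computable function $f$.
\end{theorem}

As in~\cite{dkt}, the function $f$ is a tower of exponentials of height $D+O(1)$.
The bound on insertion is stronger than there, since it does not involve $\phi$.

The proof rests on two observations. First, among $D+1$ subtrees with the same
neighborhood and the same tree-depth, none contains the root of an optimal
decomposition. So we leave large groups of similar subtrees alone and take apart
only the small ones. The boundedly many vertices exposed in this way are the only
candidates for roots, and we try them all. As we run the usual recursion for
tree-depth on the graph itself, there is no core to select and no extension to
justify. Second, the parent of a subtree is determined by its neighborhood. If
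subtrees are filed under their neighborhoods and nothing else, then a change of the
decomposition never makes us merge or split the files. The whole structure
needs just one elementary operation and its inverse.

Several ingredients come from earlier work. Moving many subtrees through one shared
parent pointer is from~\cite{dkt}. Recursively optimal decompositions, grouping by
neighborhood and height, and the plan of rebuilding a bounded top part are
from~\cite{chen}, whose update time is better than ours. Exchange arguments of the
kind used in Lemma~\ref{lem-twins} appear in~\cite{chen,gjls}, and the number of
possible roots was bounded in~\cite{bdk}. Our elementary operation is a step of
bucket elimination~\cite{dechter}.

The first section contains the lemma on roots and the standard facts about MSO
types. The second describes the data structure, and ends by adding model checking
to it.

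\section{Preliminaries}

We use a unit-cost RAM whose memory is initially zero and whose words can address
all the memory in use, including precomputed tables. Vertices are given by pointers
to their records.

The tree-depth of a graph is the maximum over its components, and a connected graph
$H$ satisfies $\td(H)=1+\min_v\td(H-v)$. A vertex attaining this minimum is a
\emph{good root} of $H$. An \emph{optimal} decomposition of $G$ is obtained by
choosing a good root $v$ in each component $H$ and hanging an optimal decomposition
of $H-v$ below it. For a vertex $v$ of such a decomposition, let $C_v$ consist of
$v$ and its descendants, and let the \emph{height} $h(v)$ be the depth of the
subtree on $C_v$. By construction, $G[C_v]$ is connected and has tree-depth $h(v)$.
The \emph{neighborhood} of a vertex set is the set of vertices outside it that have
a neighbor in it.

\begin{lemma}\label{lem-twins}
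Let $H$ be a connected graph with $\td(H)\le D$. Let $C_0,\ldots,C_D$ be disjoint
vertex sets that have the same nonempty neighborhood $X$ and induce connected
subgraphs of the same tree-depth. Then $C_0$ contains no good root of $H$.
\end{lemma}

\begin{proof}
It suffices to show that $\td(H)\le\td(H-C_0)$. Take a decomposition $F$ of $H-C_0$
of minimum depth. Let $x$ be a deepest vertex of $X$ in $F$, and let $P$ be the path
from $x$ to its root. Since $P-x$ has fewer than $D$ vertices, some $C_i$ with
$i\ge1$ avoids $P$.

Every edge of $H-C_0$ that leaves the set of proper descendants of $x$ ends in $P$.
The set $C_i$ is connected, avoids $P$ and contains a neighbor of $x$, so it
consists of proper descendants of $x$. Hence $F$ has depth at least
$|P|+\td(H[C_i])=|P|+\td(H[C_0])$. Moreover, each vertex of $X$ has a neighbor in
$C_i$ and is not deeper than $x$, so $X\subseteq P$. Thus hanging an optimal
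decomposition of $H[C_0]$ below $x$ gives a decomposition of $H$ that is no deeper
than $F$.
\end{proof}

The rest of this section is standard (see~\cite{courcelle,makowsky,gh}) and is not
used until Section~\ref{sec-mso}. Representing elements by singletons, we write
$\phi$ with variables for subsets of $V\cup E$ only, and with the atomic formulas
``$Y\subseteq Z$'', ``$Y$ contains no edge'' and ``a vertex of $Y$ is an end of an
edge of $Z$''. This increases the quantifier rank by at most a constant. Let $q$ be
the resulting rank.

A \emph{boundaried graph} is a graph, possibly with parallel edges, with an ordered
set of at most $D$ of its vertices, the \emph{boundary}. We use two operations.
\emph{Forgetting} removes a vertex from the boundary, leaving it in the graph. The
\emph{union} applies to two graphs that share no edges and whose common vertices lie
in both boundaries; the new boundary is the union of the two, ordered consistently
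with both. The \emph{pattern} of an operation is the position of the forgotten
vertex, or the positions that the two boundaries take in the new one.

For $0\le r\le q$, we define the \emph{$r$-type} of a boundaried graph equipped with
a sequence of $q-r$ subsets of $V\cup E$. The $0$-type records the size of the
boundary, the boundary positions that lie in each set, and the atomic formulas that
hold. For $r>0$, the $r$-type is the set of all $(r-1)$-types obtainable by
appending one more set. We call $q$-types just \emph{types}. There are finitely many
$r$-types, and the type of a graph determines whether it satisfies $\phi$, by
induction on the formula.

\begin{lemma}\label{lem-types}
\begin{enumerate}
\item[(a)] The $r$-type of the result of an operation is computable from the pattern
and the $r$-types of the arguments (whose sets agree on shared vertices).
\item[(b)] Let $H$ be equipped with $q-r$ sets. Suppose that for each $s<r$, at most
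$t$ different $s$-types arise by appending $r-s$ sets to $H$. Then the union $nH$ of
$n$ copies of $H$ sharing their boundary has the same $r$-type for all $n\ge t^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$. The first two kinds of atomic formulas hold in a union if
and only if they hold in both parts, and the third if and only if it holds in at
least one. Forgetting affects none of them. This gives both claims for $r=0$.

Let $r>0$. Appending a set commutes with forgetting. Appending a set to a union
means appending sets to both parts that agree on the shared vertices, and this
agreement can be read from the $(r-1)$-types. This gives (a).

For (b), let $n\ge t^r$ and append a set to $nH$. At least $t^{r-1}$ copies get the
same $(r-1)$-type, and by (a) we may assume that they are identical. By induction
and (a), adding one more such copy preserves the $(r-1)$-type of the union.
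Likewise, after a set is appended to $(n+1)H$, more than $t^{r-1}$ copies have the
same $(r-1)$-type, and one of them can be removed. So $nH$ and $(n+1)H$ have the
same $r$-type.
\end{proof}

\section{Data structure}

We maintain an optimal decomposition $F$ of $G$. It is convenient to regard each
edge of $G$ as an extra leaf of height $0$, a child of its lower end. Vertices and
edges together are called \emph{items}. The \emph{key} $X_a$ of an item $a$ is the
set of its ends if $a$ is an edge, and the neighborhood of $C_a$ if $a$ is a vertex.

A key consists of proper ancestors of the item, so it has at most $D$ elements.
Roots have the empty key. Any other item has its parent $p$ in its key, since
$G[C_p]$ is connected. Therefore \emph{the parent of an item is the lowest vertex of
its key}. Also, with $a$ ranging over the children of a vertex $v$ and
$\max\emptyset=0$,
\begin{equation}\label{eq-key}
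X_v=\Bigl(\bigcup_a X_a\Bigr)\setminus\{v\},\qquad h(v)=1+\max_a h(a).
\end{equation}

A \emph{state} is a triple $(G,F,K)$, where the set $K$ of \emph{open} vertices
contains the ancestors of all its members. All other items are \emph{closed}.
Between updates, $K$ is empty. The \emph{bucket} with key $X$ is the set of all
closed items with key $X$. We keep a record for each nonempty bucket, and a
permanent one for the key $\emptyset$. The following is stored.
\begin{itemize}
\item A bucket stores its key and, for each $h\in\{0,\ldots,D\}$, a doubly linked
list of its items of height $h$, with the length of this list. A closed item stores
its height and a pointer to its bucket.
\item A bucket whose key is a subset of $K$ is \emph{loose}. The loose buckets are
kept in one list.
\item Any other bucket is \emph{owned} by the lowest vertex of its key, which is
closed. The bucket points to its owner, and each closed vertex has a list of the
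buckets it owns.
\end{itemize}
Between updates, two pointers thus lead from a vertex to its parent, so $F$ is
available explicitly. The children of a vertex occupy at most $2^D$ buckets, and so
there are at most $2^D|K|+1$ loose buckets. The vertices in loose buckets are the
roots of the forest $F-K$, whose trees are optimal decompositions of the components
of $G-K$.

Note that \emph{the stored information is determined by $G$, $K$ and $F-K$}. It says
nothing about how the open vertices are arranged in $F$.

\subsection{Opening and closing a vertex}

Any vertex $v$ in a loose bucket can be \emph{opened}, that is, added to $K$. We
remove $v$ from its bucket and make the buckets owned by $v$ loose.

Conversely, an open vertex $v$ with no open child can be \emph{closed}. The loose
buckets whose keys contain $v$ have $v$ as the lowest vertex of the key, so they
hold exactly the children of $v$. We make $v$ their owner, compute $X_v$ and $h(v)$
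by~\eqref{eq-key}, and put $v$ into the loose bucket with key $X_v$.

Buckets are found by scanning the loose list, and their records are created or
discarded as needed. Each of the two operations takes time $2^{O(D)}(|K|+1)$.

\subsection{Edge insertion and deletion}

Let $xy$ be the edge to be inserted or deleted, and let $G'$ be the resulting graph.
In both cases we do the following.
\begin{enumerate}
\item Open $x$, $y$ and all their ancestors, from the top down.
\item While a loose bucket has a nonempty list of at most $D$ vertices, open a
vertex from this list.
\item Add the item $xy$ to the loose bucket with key $\{x,y\}$, or remove it from
there.
\item Find an optimal decomposition $F'$ of $G'$ such that $K$ contains the
ancestors of its members and $F'-K=F-K$.
\item Close the vertices of $K$, from the bottom of $F'$ up.
\end{enumerate}
Step 4 is explained in Section~\ref{sec-roots}. Since $x$ and $y$ are open, we have
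$G'-K=G-K$, and no closed vertex changes its key. Hence the information stored after
step 3 is exactly that of the state $(G',F',K)$, and step 5 leads to the state
$(G',F',\emptyset)$.

No list grows during steps 1 and 2, so step 2 takes at most $D$ vertices from each
list. The children of a vertex that are themselves vertices lie in at most $D2^D$
lists, and step 1 opens at most two of them. Thus every vertex has at most
$D^22^D+2$ open children, and the same bound holds for the number of open roots. As
$F$ has depth at most $D$, we get $|K|\le 2^{O(D^2)}$. So all steps except step 4
take time $2^{O(D^2)}$.

An isolated vertex is a childless root. To add or remove it, we insert it into or
delete it from the list of height $1$ in the bucket with key $\emptyset$, in
constant time.

\subsection{Finding the roots}\label{sec-roots}

Let $K$ be the set of open vertices after step 2.

\begin{lemma}\label{lem-roots}
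If $S\subseteq K$ and $H$ is a component of $G'-S$ that meets $K$, then all good
roots of $H$ belong to $K$.
\end{lemma}

\begin{proof}
A vertex of $H$ outside $K$ lies in a component $C_0$ of $G'-K$. The root of $C_0$
is in a loose bucket, say with key $X$. Since step 2 has ended, the list of this
root has at least $D$ other members. They give components $C_1,\ldots,C_D$ of $G'-K$
with the same neighborhood and tree-depth as $C_0$. As $H$ is connected, contains
$C_0$ and meets $K$, it contains a vertex of $X$. So $H$ contains all the $C_i$,
each with neighborhood $X\setminus S\ne\emptyset$, and Lemma~\ref{lem-twins}
applies.
\end{proof}

Now build $F'$ from the top, following the definition of an optimal decomposition.
If the current component meets $K$, choose any good root; it is open by
Lemma~\ref{lem-roots}. Otherwise, it is a component of $G'-K$, and we use its tree
from $F-K$. The result has the properties required in step 4.

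To compute the good roots, let $R$ be the bipartite graph on $K$ and the loose
buckets in which each bucket is adjacent to the vertices of its key. It has
$2^{O(D^2)}$ nodes. Two vertices of $K$ share a neighbor in $R$ exactly when they
are adjacent in $G'$ or have neighbors in a common component of $G'-K$. Hence, for
$S\subseteq K$, a component $Q$ of $R-S$ is of one of two kinds.
\begin{itemize}
\item If $Q$ meets $K$, it stands for the component of $G'-S$ with the same open
vertices. Let $d(Q)$ be the tree-depth of this component.
\item Otherwise $Q$ is a single bucket, and it stands for the components of $G'-S$
whose roots it holds. Let $d(Q)$ be their largest tree-depth, which is the largest
height in the bucket.
\end{itemize}
Every component of $G'-S$ is accounted for. By Lemma~\ref{lem-roots}, for $Q$ of the
first kind
\[
d(Q)=1+\min_{v\in Q\cap K}\ \max\{d(Q') : Q'\text{ is a component of }Q-v\},
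\]
and the minimizing vertices are the good roots. For $k\le D$, this formula decides
whether $d(Q)\le k$ by a recursion of depth at most $k$ with at most $|R|^2$
branches at each level. We therefore find each of the $|K|$ roots in time
$|R|^{O(D)}$, and step 4 takes time $2^{O(D^3)}$.

\subsection{Dynamic model checking}\label{sec-mso}

Order the vertices by the addresses of their records. To each item $a$ we assign a
graph $G_a$ with boundary $X_a$. If $a$ is an edge, $G_a$ is this edge with its
ends. If $a$ is a vertex, $G_a$ consists of the vertices $C_a\cup X_a$ and all edges
with an end in $C_a$. The \emph{graph of a bucket} is the union of the graphs of its
items. Between updates, the graph of the bucket with key $\emptyset$ is $G$.

Number the types $0,1,\ldots$, and let $m=t^q$, where $t$ bounds the number of
$r$-types for every $r\le q$. Each closed item $a$ additionally stores the type of
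$G_a$. Each bucket stores an array with the number $n_\tau$ of its items of each
type $\tau$, and the integer
\[
z=\sum_\tau \min(n_\tau,m)\,(m+1)^\tau .
\]
By Lemma~\ref{lem-types}, $z$ determines the type of the graph of the bucket. During
the initialization we tabulate this dependence, the effect on types of the two
operations for each pattern, the powers $(m+1)^\tau$, and the types that satisfy
$\phi$. The tables depend only on $\phi$ and $D$.

When an item enters or leaves a bucket, we change one counter and adjust $z$ by $0$
or $\pm(m+1)^\tau$, in constant time. A new bucket needs no clearing of its array:
fresh memory is zero, and so are the counters of a discarded bucket, whose record we
keep for reuse.

It remains to supply the types of items. Edges and isolated vertices have fixed
types. Step 3 does not change $G_v$ for any closed vertex $v$. When $v$ is being
closed, $G_v$ is obtained from the single boundary vertex $v$ by taking the union
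with the graphs of the at most $2^D$ buckets it owns, and then forgetting $v$. All
boundaries involved lie in $X_v\cup\{v\}$, which has at most $D$ elements. So the
type of $G_v$ is found in time $2^{O(D)}$ by table lookups, and the bounds on the
updates are unchanged.

A query is answered in constant time from the number $z$ of the bucket with key
$\emptyset$. To initialize the structure, we compute the tables and then insert the
vertices and the at most $D|G|$ edges one by one. This proves
Theorem~\ref{thm-main}.\qed

\medskip
Finally, we estimate $f$ by the counting argument of~\cite{gh}. Consider the graphs
$G_a$ for items of height at most $h$, over all $G$ with $\td(G)\le D$. Let $t_h$ be
the maximum over $r\le q$ of the number of $r$-types they attain when equipped with
$q-r$ sets. Then $t_0\le 2^{3q}$. By Lemma~\ref{lem-types}, the $r$-type of $G_v$
with $h(v)\le h+1$ is determined by the size of $X_v\cup\{v\}$, the position of $v$
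in it, its intersections with the sets, and the number of children of each key and
$r$-type, truncated at $t_h^q$. Hence
\[
t_{h+1}\le t_0+D^2\,2^{qD}\,(t_h^q+1)^{2^Dt_h},
\]
and $t_D$ is bounded by a tower of twos of height $D+O(1)$ with $q+D$ on top.

We may take $m=t_D^q$. Keeping at every level at most $m$ children of each key and
type preserves types. So every type that the structure meets is the type of a
boundaried graph with $(2^Dt_Dm)^{O(D)}$ vertices and edges. It suffices to number
the types of these graphs and to fill the tables by brute force on them. This adds
only a constant number of levels to the tower.

\begin{thebibliography}{9}

\bibitem{bdk}
A.~Bouland, A.~Dawar, and E.~Kopczy\'nski,
\emph{On tractable parameterizations of graph isomorphism},
in Proc. IPEC 2012, pp.~218--230.

\bibitem{chen}
J.~Chen, W.~Czerwi\'nski, Y.~Disser, A.~E. Feldmann, D.~Hermelin, W.~Nadara,
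Ma.~Pilipczuk, Mi.~Pilipczuk, M.~Sorge, B.~Wr\'oblewski, and A.~Zych-Pawlewicz,
\emph{Efficient fully dynamic elimination forests with applications to detecting
long paths and cycles}, in Proc. SODA 2021; arXiv:2006.00571.

\bibitem{courcelle}
B.~Courcelle,
\emph{The monadic second-order logic of graphs I. Recognizable sets of finite
graphs}, Inform. and Comput., 85 (1990), pp.~12--75.

\bibitem{dechter}
R.~Dechter,
\emph{Bucket elimination: a unifying framework for reasoning},
Artificial Intelligence, 113 (1999), pp.~41--85.

\bibitem{dkt}
Z.~Dvo\v{r}\'ak, M.~Kupec, and V.~T\r{u}ma,
\emph{Dynamic data structure for tree-depth decomposition},
arXiv:1307.2863, 2013; conference version in Proc. ESA 2014.

\bibitem{gh}
J.~Gajarsk\'y and P.~Hlin\v{e}n\'y,
\emph{Kernelizing MSO properties of trees of fixed height, and some consequences},
Log. Methods Comput. Sci., 11(1:19) (2015), pp.~1--26.

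\bibitem{gjls}
A.~C. Giannopoulou, B.~M.~P. Jansen, D.~Lokshtanov, and S.~Saurabh,
\emph{Uniform kernelization complexity of hitting forbidden minors},
arXiv:1502.03965, 2015.

\bibitem{makowsky}
J.~A. Makowsky,
\emph{Algorithmic uses of the Feferman--Vaught theorem},
Ann. Pure Appl. Logic, 126 (2004), pp.~159--213.

\bibitem{nm}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez,
\emph{Tree-depth, subgraph coloring and homomorphism bounds},
European J. Combin., 27 (2006), pp.~1022--1041.

\end{thebibliography}
\end{document}
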